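\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defi}[theorem]{Definition}
\def\rr{\mathbb{R}}
\def\rn{\mathbb{R}^n}
\def\sn{\mathbb{S}^n}
\def\crit{2^\star}
\def\ua{u_\alpha}
\def\ea{\epsilon_\alpha}
\def\Weyl{\mathrm{Weyl}_g}
\def\T{\mathcal{T}}
\def\B{\mathcal{B}}
\def\N{\mathcal{N}}
\def\E{\mathcal{E}}
\def\dv{\operatorname{div}}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}

\title[Localization of multiple bubbling]{Localization of multiple bubbling for high order nonlinear equations and the role of the Weyl tensor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We locate the blow-up points of solutions to
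$$P_\alpha\ua=\Delta_g^k\ua+\hbox{lot}=|\ua|^{\crit-2-\ea}\ua$$
on an arbitrary closed $n$-manifold, with no restriction on the number or the shape of the bubbles. For $n>2k+4$, solutions with $\|\ua\|_{\crit}\le E$ cannot blow up at a point where the limiting operator lies below the GJMS operator by more than $C(n,k,E)|\Weyl|$. The same obstruction holds at one of the blow-up points for $n\ge2k+2$ when the weak limit is zero. The Weyl term cannot be removed: for every $k$, we construct blowing-up solutions of bounded energy for operators that lie strictly below the GJMS operator everywhere. For nonnegative solutions, we remove both the Weyl term and the energy bound. The main tool is a Pohozaev identity whose vector field is conformal to second order at all the concentration points simultaneously.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and statement of the main results}
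Let $(M,g)$ be a closed smooth Riemannian manifold of dimension $n$, let $k\ge1$ be an integer with $2k<n$, and set $\crit:=\frac{2n}{n-2k}$. We study sequences $(\ua)_\alpha$ in $C^{2k}(M)$, of arbitrary sign, that solve
\begin{equation}\label{eq}
P_\alpha\ua=|\ua|^{\crit-2-\ea}\ua\hbox{ in }M,
\end{equation}
where $\ea\in[0,\crit-2)$ tends to $0$ as $\alpha\to+\infty$, and
\begin{equation}\label{op}
P_\alpha=\Delta_g^k+\sum_{i=0}^{k-1}(-1)^i\nabla^i(A^{(i)}_\alpha\nabla^i),\qquad\Delta_g:=-\dv_g\nabla .
\end{equation}
Each $A_\alpha^{(i)}$ is a field of symmetric bilinear forms on $i$-tensors. The following hypothesis, taken from Robert \cite{R1}, is in force throughout.

\begin{defi}
The sequence $P_\alpha\to P_0$ is of type (SCC) if $A_\alpha^{(i)}\to A_0^{(i)}$ in $C^{i,\theta}$ for all $i$ and some $\theta\in(0,1)$, and if $\int_MuP_\alpha u\,dv_g\ge c\|u\|_{H_k^2}^2$ for some $c>0$ independent of $u$ and $\alpha$. When $k=1$, we add to the definition of \cite{R1} that $(A^{(0)}_\alpha)_\alpha$ is bounded in $C^1$.
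\end{defi}

The reference operator is the conformally covariant GJMS operator $P_g^k$ of \cite{GJMS,FG}. It has the form \eqref{op}, with coefficients $A_g^{(i)}$. We compare $P_0$ with $P^k_g$ through the symbol
$$\sigma_x(\zeta):=\big(A_0^{(k-1)}-A_g^{(k-1)}\big)_x\big(\zeta^{\otimes(k-1)},\zeta^{\otimes(k-1)}\big).$$
We denote by $\sigma^+(x)$, $\sigma^-(x)$ and $\bar\sigma(x)$ its maximum, minimum and mean value on the sphere $|\zeta|=1$. The mean value is a positive multiple of the trace used in \cite{R1}. For $P_0=\Delta_g+h_0$, all three are equal to $h_0-\frac{n-2}{4(n-1)}R_g$, where $R_g$ is the scalar curvature. We call $x_0$ a \emph{blow-up point} if $(\ua)_\alpha$ is unbounded on every neighborhood of $x_0$.

\smallskip\noindent Robert \cite{R1} obtained obstructions to blow-up for sequences that develop \emph{exactly one} bubble. If the bubble is standard and $n>2k+4$, it cannot sit at a point where $\bar\sigma<0$. If its profile $U$ is arbitrary, the weak limit is zero and $n\ge2k+2$, it cannot sit at a point where $A_0^{(k-1)}<A_g^{(k-1)}$, provided that the Weyl tensor vanishes there and $\int_{\rn}|U|^{\crit-2}U\neq0$. One would like to drop all the side conditions, and to say that in large dimensions no sequence of bounded energy blows up at a point where $\sigma^+<0$. We prove that this is true where the Weyl tensor vanishes, that it is false in general, and that for nonnegative solutions it is true even without an energy bound.

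\begin{theorem}[Any number of bubbles]\label{th:1}
For every $E>0$ there is a constant $C_E$, depending only on $n$, $k$ and $E$, with the following property. Assume that $n>2k+4$, and let $(\ua)_\alpha$ solve \eqref{eq} with $\|\ua\|_{\crit}\le E$. Then every blow-up point $x_0$ satisfies
\begin{equation}\label{cond+}
\sigma^+(x_0)\ge-C_E|\Weyl(x_0)|.
\end{equation}
If $\ea=0$ for all $\alpha$, it also satisfies
\begin{equation}\label{cond-}
\sigma^-(x_0)\le C_E|\Weyl(x_0)|.
\end{equation}
\end{theorem}

In particular, a point where $\Weyl=0$ and $\sigma^+<0$ is never a blow-up point, at any energy level. If $\sigma^+<-C_E|\Weyl|$ on $M$, then every sequence of solutions with $\|\ua\|_{\crit}\le E$ is precompact in $C^{2k}(M)$. The exact relation behind \eqref{cond+} is given in Theorem \ref{th:bal}.

\smallskip\noindent Lower dimensions are accessible when the weak limit vanishes. Let $G_0$ be the Green's function of $P_0$. For $n=2k+1$, the mass $\mathfrak m(a)$ is defined by $G_0(a,x)=C_{n,k}d_g(a,x)^{-1}+\mathfrak m(a)+o(1)$ as $x\to a$, see \cite{R1}. For a finite set $\mathcal S\subset M$, let $\mathcal M_{\mathcal S}$ be the matrix with diagonal entries $\mathfrak m(a)$ and off-diagonal entries $G_0(a,b)$, where $a,b\in\mathcal S$.

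\begin{theorem}[$u_0\equiv0$]\label{th:2}
Let $(\ua)_\alpha$ solve \eqref{eq} with $\|\ua\|_{\crit}\le E$ and $\ua\rightharpoonup0$. Pass to a subsequence as in Proposition \ref{prop:dec}, so that the set $\mathcal S$ of blow-up points is finite, and assume that $\mathcal S\ne\emptyset$.
\begin{itemize}
\item If $n\ge2k+2$, then some $x_0\in\mathcal S$ satisfies \eqref{cond+}, and also \eqref{cond-} when $\ea=0$ for all $\alpha$.
\item If $n=2k+1$ and $\mathcal M_{\mathcal S}$ is positive definite, then some $x_0\in\mathcal S$ satisfies \eqref{cond+}. Moreover $\mu_\alpha^{-1/2}\ua\to0$ in $C^0_{loc}(M\setminus\mathcal S)$, where $\mu_\alpha$ is the largest radius of a bubble.
\end{itemize}
\end{theorem}

For a single bubble, the last assertion means that $\int_{\rn}|U|^{\crit-2}U=0$, which is the obstruction of \cite{R1} for $n=2k+1$. Next, we show that the Weyl tensor must appear in these theorems.

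\begin{theorem}[Blow-up below the GJMS operator]\label{th:3}
Let $k\ge1$ and $n\ge2k+2$. There is a smooth family of metrics $(g_\tau)_{\tau\in[0,1]}$ on $\sn$, invariant under a $2$-torus of rotations, such that $g_0$ is round and the following holds.
\begin{itemize}
\item[(i)] Let $\tau\in(0,1]$, and let $P$ be \emph{any} smooth, coercive, torus-invariant operator of the form \eqref{op} on $(\sn,g_\tau)$. If $P_\alpha=P$ and $0<\ea\to0$, then \eqref{eq} has a sequence of solutions that is bounded in $L^{\crit}$, tends weakly to $0$, and blows up.
\item[(ii)] Let $A>0$, and let $\tau>0$ be small enough. There are polynomials $P_\alpha\to P_0$ in $\Delta_{g_\tau}$, of type (SCC), such that
$$\sigma^+<-A\,|\mathrm{Weyl}_{g_\tau}|\hbox{ everywhere on }\sn,$$
and such that \eqref{eq} with $\ea=0$ has a sequence of solutions that is bounded in $L^{\crit}$, tends weakly to $0$, and blows up.
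\end{itemize}
\end{theorem}

By (ii), the constant $C_E$ cannot be chosen independently of $E$. The solutions of Theorem \ref{th:3} change sign, and our last result shows that this is the source of the phenomenon.

\begin{theorem}[Nonnegative solutions]\label{th:4}
Let $\ua\ge0$ solve \eqref{eq}. No bound on the energy is assumed.
\begin{itemize}
\item[(a)] If $n>2k+4$ and $\bar\sigma(x_0)<0$, then $x_0$ is not a blow-up point.
\item[(b)] If $n\ge2k+2$, $G_0>0$ and $\bar\sigma<0$ on $M$, then $(\ua)_\alpha$ is precompact in $C^{2k}(M)$.
\item[(c)] If $n=2k+1$, $G_0>0$ and $\mathfrak m>0$ on $M$, then $(\ua)_\alpha$ is precompact in $C^{2k}(M)$.
\end{itemize}
\end{theorem}

Note that (a) needs no sign condition on the Green's function.

\smallskip\noindent For $k=1$, compactness of sign-changing solutions of bounded energy in dimensions $n\ge7$ is due to Devillanova-Solimini \cite{DS} in Euclidean domains, and to V\'etois \cite{V} and Premoselli-V\'etois \cite{PV} on locally conformally flat manifolds. The examples of \cite{PV} show that $n\ge7$ is optimal, and that paper leaves open what the statement should be without conformal flatness. For coercive operators, Theorem \ref{th:1} gives an answer, and Theorem \ref{th:3}(ii) shows that conformal flatness cannot simply be omitted. The interaction between the Weyl tensor and a single sign-changing bubble was discovered by Premoselli-Robert \cite{PR}. They expected that no assumption on the potential alone can enforce stability, and Theorem \ref{th:3}(i) confirms this within the torus-invariant class. For $k\ge2$, the closest result is the compactness theorem of Carletti-Premoselli \cite{CP}, which concerns Euclidean domains, where there is no curvature.

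\smallskip\noindent For $k=1$, Theorem \ref{th:4} goes back to Li-Zhu \cite{LZ} and Druet \cite{D1,D2}. For $k\ge2$, the results without energy bound that we know of concern the GJMS operator itself: see Li-Xiong \cite{LX}, Mazumdar-Premoselli \cite{MP} and Gong-Kim-Wei \cite{GKW}. Hebey-Robert \cite{HR} treat non-geometric fourth order equations with bounded energy on conformally flat manifolds.

\smallskip\noindent Sharp pointwise controls by a sum of bubbles are known when $\ea=0$: see Druet-Hebey-Robert \cite{DHR} and Premoselli \cite{P} for $k=1$, and Robert \cite{R2} and \cite{CP} for all $k$. We need them for $\ea\ge0$, and we give a short independent proof. The real difficulty comes afterwards. As in \cite{DS,V,PV}, we write a Pohozaev identity on a ball of radius comparable to $\sqrt\mu$, where $\mu$ is the radius of the widest bubble, and we look for a term of size $\mu^2$. Other bubbles may lie at distance $\sqrt\mu$ from the center. There the dilation field fails to be conformal by an amount of size $\mu$, which is far too large. We correct the field so that its defect vanishes to second order at every concentration point.

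\smallskip\noindent Two questions are not settled here. We do not know the optimal growth of $C_E$. Also, Theorem \ref{th:3} uses symmetric metrics, and we do not know whether every point with $\Weyl\ne0$ is a blow-up point for some operator with $\sigma^+<0$.

\smallskip\noindent Section \ref{s:bub} introduces the bubbles, and Section \ref{s:gen} states the balance formula. The pointwise control is proved in Section \ref{s:pt} and the Pohozaev identity in Section \ref{s:poho}. They are combined in Section \ref{s:cons}. Sections \ref{s:ex} and \ref{s:pos} contain the proofs of Theorems \ref{th:3} and \ref{th:4}.

\smallskip\noindent{\it Notations:} We set $m:=n-2k$ and $p:=\crit-\ea$. We often omit the index $\alpha$, and we pass to subsequences freely. The Euclidean metric is $\xi$, the tensor of partial derivatives of order $l$ is $\partial^l$, and $\Gamma(x):=C_{n,k}|x|^{-m}$ is the fundamental solution of $\Delta_\xi^k$. A constant $C$ never depends on $\alpha$, and a constant written $C(n,k,\dots)$ depends only on the listed quantities. Elliptic estimates are the interior estimates of \cite{ADN}. Finite energy solutions of the critical equation are of class $C^{2k}$, see \cite{Maz}.

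\section{Bubbles and their product with the Weyl tensor}\label{s:bub}
Let $D_k^2(\rn)$ be the completion of $C_c^\infty(\rn)$ for the norm $\|U\|_{D_k^2}:=\|\partial^kU\|_2$. We identify tangent spaces with $\rn$ by means of orthonormal frames. Along sequences of points with the same limit, these frames are chosen to have the same limit. Let $\eta$ be a cutoff function equal to $1$ near $0$ and supported below the injectivity radius.

\begin{proposition}\label{prop:dec}
Let $(\ua)_\alpha$ solve \eqref{eq} with $\|\ua\|_{\crit}\le E$. Up to a subsequence, $\ua\rightharpoonup u_0$ in $H_k^2(M)$, and there are $N\le C(n,k,E)$ convergent sequences of points $x_i$, radii $\mu_i\to0$ and profiles $U_i\in D_k^2(\rn)\setminus\{0\}$ such that
\begin{gather}
\frac{\mu_i}{\mu_j}+\frac{\mu_j}{\mu_i}+\frac{d_g(x_i,x_j)^2}{\mu_i\mu_j}\to+\infty\hbox{ for }i\ne j,\label{orth}\\
\ua=u_0+\sum_{i=1}^N\eta(d_g(\cdot,x_i))\mu_i^{-\frac m2}U_i\big(\mu_i^{-1}\exp_{x_i}^{-1}(\cdot)\big)+o(1)\hbox{ in }L^{\crit}(M).\label{dec}
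\end{gather}
Each $U_i$ is the weak limit of $\tilde u_i:=\mu_i^{m/2}\ua(\exp_{x_i}(\mu_i\cdot))$, and
\begin{equation}\label{lim}
\Delta_\xi^kU_i=c_i|U_i|^{\crit-2}U_i,\quad\hbox{where }c_i:=\lim\mu_i^{m\ea/2}\in(0,1].
\end{equation}
\end{proposition}
\begin{proof}
By coercivity, $(\ua)_\alpha$ is bounded in $H_k^2$. We apply G\'erard's profile decomposition for bounded sequences of $D_k^2(\rn)$ \cite{Ge} to $\ua-u_0$ in a finite atlas. It gives at most countably many nonzero profiles, which are weak limits of rescalings satisfying \eqref{orth}, with $\sum\|U_i\|_{\crit}^{\crit}\le E^{\crit}$. The $L^{\crit}$ norm of the remainder becomes arbitrarily small when enough profiles are subtracted. Passing to the limit in the rescaled equation gives \eqref{lim} with $c_i\in[0,1]$. Since $U_i\ne0$, we have $c_i>0$, and Sobolev's inequality gives $\|U_i\|_{\crit}\ge C(n,k)^{-1}$. So there are at most $C(n,k,E)$ profiles, and \eqref{dec} follows.
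\end{proof}

Let $W$ be the Weyl tensor at $x_0$, with the convention $g_{ij}=\delta_{ij}-\frac13R_{isjt}x^sx^t+O(|x|^3)$ in normal coordinates. For a function $U$ on $T_{x_0}M=\rn$, we set
$$\Weyl\otimes U:=\frac k3W_{isjt}\int_{\rn}x^sx^t\,\partial_iU\,\partial_j\Delta_\xi^{k-1}U\,dx .$$
After an integration by parts, this is the product introduced in \cite{PR,R1}, with the normalization of \cite{R1}. It vanishes when $U$ is radial, because $W_{isjt}x^ix^s=0$.

\section{A more general result}\label{s:gen}
In the setting of Proposition \ref{prop:dec}, let $x_0$ be a blow-up point. By Theorem \ref{th:pt} below, some bubbles concentrate at $x_0$. We number them so that the first one has the largest radius, and we define
\begin{equation}\label{def:I}
\mu:=\mu_1,\qquad I:=\{i:\ d_g(x_i,x_1)=O(\sqrt\mu)\},\qquad t_i:=\lim\frac{\mu_i}{\mu}\in[0,1]\hbox{ for }i\in I.
\end{equation}
We also write $D_0:=(A_0^{(k-1)}-A_g^{(k-1)})_{x_0}$ and
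$$\Theta_I:=\frac n{(\crit)^2}\sum_{i\in I}\|U_i\|^2_{D_k^2},\qquad\gamma_I:=\sum_{i\in I}t_i^{\frac m2}\int_{\rn}|U_i|^{\crit-2}U_i\,dx.$$

\begin{theorem}[Balance formula]\label{th:bal}
We have $\mu^{\ea}\to1$, and the following holds.
\begin{itemize}
\item If $n\ge2k+4$, then
\begin{align*}
\Theta_I\lim\frac{\ea}{\mu^2}={}&\sum_{i\in I}t_i^2\Big(\Weyl\otimes U_i+\int_{\rn}D_0(\partial^{k-1}U_i,\partial^{k-1}U_i)\,dx\Big)\\
&-2\gamma_I\,u_0(x_0)\,{\bf 1}_{n=2k+4}.
\end{align*}
\item If $2k<n<2k+4$, then $\Theta_I\lim\ea\mu^{-m/2}=-\frac m2\gamma_I\,u_0(x_0)$.
\end{itemize}
\end{theorem}

For $N=1$ this is the formula of \cite{R1}. Let $U_+$ be a positive solution of $\Delta_\xi^kU=U^{\crit-1}$. By Wei-Xu \cite{WX}, it is unique up to translations and dilations, and it is radial about some point. For $n=2k+4$, set $\kappa:=2\int U_+^{\crit-1}/\int|\partial^{k-1}U_+|^2$. The obstruction of \cite{R1} for one standard bubble then extends to any number of them.

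\begin{corollary}\label{cor:std}
Assume that all the bubbles concentrating at the blow-up point $x_0$ have positive profiles. Then
\begin{itemize}
\item $u_0(x_0)\le0$ if $2k<n<2k+4$;
\item $\bar\sigma(x_0)\ge\kappa u_0(x_0)$ if $n=2k+4$;
\item $\bar\sigma(x_0)\ge0$ if $n>2k+4$.
\end{itemize}
\end{corollary}
\begin{proof}
When $t_i>0$ we have $c_i=1$, so $U_i$ is a translated dilate of $U_+$. For $m>2$, the Weyl product is invariant under translations (see the remark after Lemma \ref{lem:euc}), so it vanishes. By Plancherel's theorem, the integral of $D_0$ equals $\bar\sigma(x_0)\int|\partial^{k-1}U_i|^2$. We conclude with $\ea\ge0$.
\end{proof}

\section{Strong pointwise control}\label{s:pt}
By \cite[Theorem C.1]{R1} and its proof, the Green's function $G_\alpha$ of $P_\alpha$ satisfies
\begin{equation}\label{green}
|G_\alpha(x,y)-C_{n,k}d_g(x,y)^{-m}|\le Cd_g(x,y)^{1-m}.
\end{equation}
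Therefore $|u|\le C\,\mathcal I(|u|^{p-1})$, where $\mathcal If(x):=\int_Md_g(x,y)^{-m}f(y)\,dv_g(y)$. We set
$$B_i:=\mu_i^{\frac m2}\big(\mu_i+d_g(\cdot,x_i)\big)^{-m},\qquad\Phi:=\|u_0\|_\infty+\sum_{i=1}^NB_i .$$

\begin{theorem}\label{th:pt}
In the setting of Proposition \ref{prop:dec}, there are $r_1>0$ and sets $Z_\alpha\subset M$, containing the points $x_i$ and having at most $C(n,k,E)$ elements, such that for large $\alpha$
\begin{gather}
|u|^{p-2}\le\max\{r_1^{-2k},\,2^{2k}d_g(\cdot,Z_\alpha)^{-2k}\},\label{weak}\\
|u|\le C\Phi,\qquad|u-u_0|\le o(1)+C\sum_iB_i,\label{strong}\\
|u|^{p-1}\le C\Big(\|u_0\|_\infty+\sum_iB_i^{\crit-1}\Big).\label{strong2}
\end{gather}
If $N\ge1$, then for $0\le l\le2k-1$ we also have
\begin{equation}\label{der}
|\nabla^lu|\le Cd_g(\cdot,Z_\alpha)^{-l}\Phi,\qquad|\partial^lU_i(y)|\le C(1+|y|)^{-m-l}.
\end{equation}
\end{theorem}

In particular the blow-up points are the limits of the $x_i$. The proof combines interpolation in Lorentz spaces, in the spirit of Lin-Rivi\`ere \cite{LR}, with the $3G$ inequality of potential theory \cite{CFZ}.

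\step{Step 1: the weak estimate.} Choose $r_1\in(0,1)$ so small that elliptic estimates for $P_\alpha$ on balls of radius at most $r_1$, rescaled to unit size, hold with constants $C(n,k)$. Assume that $z_1,\dots,z_{j-1}$ have been chosen, and let
$$F_j:=\big\{x:\ |u(x)|^{p-2}\ge r_1^{-2k}\hbox{ and }d_g(x,z_l)^{2k}|u(x)|^{p-2}\ge2^{2k}\hbox{ for all }l<j\big\}.$$
If $F_j\neq\emptyset$, let $z_j$ maximize $|u|$ on $F_j$, and set $\nu_j:=|u(z_j)|^{-(p-2)/2k}\le r_1$. The $\nu_j$ are nondecreasing and $d_g(z_j,z_l)\ge2\nu_j$ for $l<j$, so the balls $B_{\nu_j}(z_j)$ are disjoint. On $B_{\nu_j}(z_j)$ we have $|u|^{p-2}\le(2/\nu_j)^{2k}$, both inside and outside $F_j$. Elliptic estimates then give
$$C(n,k)\int_{B_{\nu_j}(z_j)}|u|^{\crit}\,dv_g\ge\nu_j^n|u(z_j)|^{\crit}=|u(z_j)|^{\frac{n\ea}{2k}}\ge1 .$$
So the process stops after at most $C(n,k,E)$ steps. We let $Z_\alpha$ consist of the $z_j$ and the $x_i$, and \eqref{weak} holds.

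\step{Step 2: Lorentz bounds.} The function $w:=1+|u|$ satisfies $w\le C\mathcal I(w^{\crit-1})$. By interpolation \cite{Hu}, $\mathcal I$ maps $L^{\frac{2n}{n+2k},s}$ to $L^{\crit,s}$ for all $s\in(0,\infty]$. Hence
$$\|w\|_{\crit,s/(\crit-1)}\le C_s\|w\|_{\crit,s}^{\crit-1}.$$
Iterating from $s=\crit$, we get that $w$ is bounded in $L^{\crit,s}$ for every $s>0$.

\step{Step 3: a small potential.} For $R>1$ and $i\ge1$, we define the zone
$$\Omega_i(R):=\{x:\ d_g(x,x_i)<R\mu_i,\ d_g(x,Z_\alpha)>\mu_i/R\}.$$
By \eqref{orth}, these zones are disjoint for large $\alpha$. By \eqref{weak} and $c_i>0$, we have $|u|\le C_R\,\mu_i^{-m/2}$ on $\Omega_i(R)$, and $\tilde u_i\to U_i$ in $C^{2k-1}$ on the rescaled zone. Let $\Omega_0(R):=\{d_g(\cdot,Z_\alpha)>1/R\}$ if $u_0\not\equiv0$, and $\Omega_0(R):=\emptyset$ otherwise. Then $|u|\le C_R$ on $\Omega_0(R)$. Let $F$ be the complement of $\bigcup_{i\ge0}\Omega_i(R)$. Each term of \eqref{dec} has a small norm outside its own zone, so
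\begin{equation}\label{small}
\lim_{R\to+\infty}\limsup_{\alpha\to+\infty}\|u{\bf 1}_F\|_{\crit}=0 .
\end{equation}
We claim that the same holds for $\varkappa:=\sup_M\mathcal IV$, where $V:=|u|^{p-2}{\bf 1}_F$. Indeed, $V\le(|u|^{\crit-2}+|u|^{(\crit-2)/2}){\bf 1}_F$. The second term is small in $L^{n/k}$, and H\"older's inequality takes care of it. For the first one, set $s:=\crit-2$. Since $d_g(x,\cdot)^{-m}$ is bounded in $L^{n/m,\infty}$, we have
$$\sup_M\mathcal I(|u|^s{\bf 1}_F)\le C\|u{\bf 1}_F\|_{\crit,s}^s\le C\|w\|_{\crit,s/2}^{s/2}\|u{\bf 1}_F\|_{\crit,\infty}^{s/2}.$$
The claim follows from Step 2 and \eqref{small}.

\step{Step 4: conclusion.} The triangle inequality gives
$$d_g(x,y)^{-m}B_i(y)\le CB_i(x)\big(d_g(x,y)^{-m}+d_g(x_i,y)^{-m}\big).$$
Therefore $\mathcal I(V\Phi)\le C\varkappa\Phi$, with $C$ independent of $R$. The bounds of Step 3 on the zones give $\mathcal I(|u|^{p-1}{\bf 1}_{M\setminus F})\le C_R\Phi$. Thus $|u|\le C_R\Phi+C\mathcal I(V|u|)$. If $\Phi\equiv0$, this forces $u\equiv0$ as soon as $\varkappa$ is small. Otherwise $K:=\max|u|/\Phi$ satisfies $K\le C_R+C\varkappa K$. Fixing $R$ large, we get $|u|\le C\Phi$.

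Since $B_i\ge\mu_i^{m/2}/C$ and $c_i>0$, we have $B_i^{-\ea}\le C$, and \eqref{strong2} follows. On the set $\{\sum B_i\le1\}$, the function $|u|^{p-2}u$ is bounded, and it converges a.e. to $|u_0|^{\crit-2}u_0$. Elsewhere it is $O(\sum B_i^{\crit-1})$. As $\mathcal I(B_i^{\crit-1})\le CB_i$, Green's formula gives the second estimate in \eqref{strong}.

The function $\Phi$ varies by a bounded factor on the ball of center $x$ and radius $\frac12d_g(x,Z_\alpha)$. So \eqref{weak} and elliptic estimates give the first bound in \eqref{der}. For the second one, we let $\alpha\to+\infty$ in the rescaled inequality $|u|\le C\Phi$, using \eqref{orth}, and we apply elliptic estimates to \eqref{lim}. This proves Theorem \ref{th:pt}.\qed

\section{A Pohozaev identity adapted to several points}\label{s:poho}
\subsection{The first variation of the GJMS energy}
Let $\E(g,u):=\int uP_g^ku\,dv_g$. We work in a chart. The coefficients of $P_g^k$ are universal expressions in $g$ and its derivatives. Integrating by parts, for a compactly supported symmetric $2$-tensor $S$ we can write
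$$\frac12\frac d{dt}\Big|_{t=0}\E(g+tS,u)=\int\T_g(S,u)\,dx,$$
with
$$\T_g(S,u)=\sum_{a+b+c\le2k,\ b,c\le k}C_{abc}\star\partial^aS\star\partial^bu\star\partial^cu .$$
Here $\star$ denotes contractions, and $C_{abc}$ is a universal polynomial in the derivatives of $g$, with coefficients smooth in $g$. By scaling, each of its monomials contains $2k-a-b-c$ derivatives in total. In particular $\T_\xi$ has constant coefficients, and it only has terms with $a+b+c=2k$.

For a compactly supported vector field $X$, let
$$S_X:=\mathcal L_Xg-\tfrac2n(\dv_gX)g,\qquad T_Xu:=Xu+\tfrac m{2n}(\dv_gX)u .$$
We write $S_X^\xi$ when $g=\xi$. The functional $\E$ is invariant under diffeomorphisms, and $\E(e^{2f}g,e^{-mf/2}u)=\E(g,u)$. We differentiate these two relations, along the flow of $X$ and in the direction $f=\frac1n\dv_gX$. As usual for Noether identities (see \cite{GO}), this gives
\begin{equation}\label{noether}
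\int P_g^ku\,T_Xu\,dv_g=-\int\T_g(S_X,u)\,dx .
\end{equation}
An integration by parts also gives
\begin{equation}\label{nonlin}
\int|u|^{p-2}u\,T_Xu\,dv_g=-\frac{\crit-p}{\crit p}\int(\dv_gX)|u|^p\,dv_g .
\end{equation}
We shall use the following elementary fact. Every symmetric $2$-tensor with affine coefficients is $\mathcal L_Y\xi$ for a polynomial field $Y$ of degree at most $2$. The second derivatives of $Y$ are given by Christoffel's formula.

Fix $\chi\in C_c^\infty(B_4)$ with $\chi=1$ on $B_3$. Let $X_0:=x^i\partial_i$, and define
$$h^W_{ij}(x):=-\tfrac23W_{isjt}x^sx^t,\qquad\B(w):=-\int_{B_4\setminus B_3}\T_\xi(S^\xi_{\chi X_0},w)\,dx .$$
The form $\B$ is a continuous quadratic form on $H_k^2(B_4\setminus B_3)$. It replaces the usual boundary terms.

\begin{lemma}\label{lem:euc}
\begin{itemize}
\item[(i)] We have $\int_{\rn}\T_\xi(h^W,U)\,dx=\Weyl\otimes U$ if $U\in C_c^{2k}(\rn)$, and also if $m>2$ and $U$ is one of the profiles $U_i$.
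\item[(ii)] Let $m>2$ and let $\tilde Z\subset\rn$ be finite and nonempty. Let $Y\in C^2(\rn)\cap C^{2k+1}(\rn\setminus\tilde Z)$ be a vector field such that $|\partial^aY|\le C(1+|x|)^{3-a}$ for $a\le2$ and $|\partial^aY|\le C\operatorname{dist}(x,\tilde Z)^{3-a}$ for $3\le a\le2k+1$. Then $\int_{\rn}\T_\xi(S_Y^\xi,U_i)\,dx=0$.
\item[(iii)] Let $w=\sum_j\gamma_j\Gamma(\cdot-y_j)+H$, where $|y_j|\le1$ and $\Delta_\xi^kH=0$ in $B_5$. Then $\B(w)=\sum_j\gamma_j\big(\frac m2H(y_j)+y_j\cdot\partial H(y_j)\big)$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) The operator $P_g^k-\Delta_g^k$ is a sum of complete contractions, each with at least one curvature factor. The linearized curvature of $h^W$ is a constant multiple of $W$. Any complete contraction of $W$ with a symmetric tensor vanishes. So $P_g^k$ and $\Delta_g^k$ have the same linearization at $\xi$ in the direction $h^W$.

The tensor $h^W$ is trace-free and divergence-free. Hence the volume form is unchanged to first order, and $\Delta_g$ varies by $h^W_{ij}\partial_{ij}$. This operator is a quadratic expression in the rotation fields, so it commutes with $\Delta_\xi$. For compactly supported $U$ we get
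$$\int\T_\xi(h^W,U)\,dx=\frac k2\int U\,h^W_{ij}\partial_{ij}\Delta_\xi^{k-1}U\,dx=\Weyl\otimes U .$$
For a profile, we cut off at radius $R$. By \eqref{der}, the error is $O(R^{2-m})$.

(ii) Since $2k-2<n$, we have $Y\in W^{2k+1,1}_{loc}$. If $Y$ has compact support, we mollify it and use \eqref{noether}, \eqref{lim}, and \eqref{nonlin} with $p=\crit$. Cutting off a general $Y$ at radius $R$ produces an error $O(R^{2-m})$.

(iii) We modify each $\Gamma(\cdot-y_j)$ near $y_j$ into a smooth function, which does not change $\B(w)$. Then $w=\Gamma*f+H$ with $f\in C_c^\infty(B_2)$, and $\int f\varphi=\sum\gamma_j\varphi(y_j)$ for every polyharmonic $\varphi$. By \eqref{noether}, $\B(w)=\int f\,(\frac m2+X_0)(\Gamma*f+H)$. After symmetrization, the term containing $\Gamma*f$ has the kernel $\frac12(m\Gamma+X_0\Gamma)=0$. The function $(\frac m2+X_0)H$ is polyharmonic, and the formula follows.
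\end{proof}
The tensor $h^W(\cdot+a)-h^W$ is affine and trace-free. So (i) and (ii) show that $\Weyl\otimes U_i$ is invariant under translations when $m>2$.

\subsection{The vector field}
Let $z\in M$. As in \cite{LP}, take $f=O(d_g(\cdot,z)^2)$ such that $e^{-2f}g$ has zero Ricci curvature at $z$. In normal coordinates for this metric, with $W=\Weyl(z)$, we have uniformly in $z$
\begin{equation}\label{chart}
\begin{aligned}
g_{ij}&=e^{2f}\big(\delta_{ij}-\tfrac13W_{isjt}x^sx^t+O(|x|^3)\big),\\
S_{X_0}&=h^W+O(|x|^3).
\end{aligned}
\end{equation}
These expansions can be differentiated. We call this the chart at $z$. Let $0<r\le r_0$, where $r_0$ is small and depends on $(M,g)$ and on the bounds for the coefficients of $P_\alpha$. Let $Z\subset B_r$ be a finite set containing $0$, and put
$$\rho:=\operatorname{dist}(\cdot,Z),\qquad\omega:=|W|+\sqrt r .$$

\begin{lemma}\label{lem:field}
There is a smooth vector field $Y$ supported in $B_{2r}$ such that $S:=S_{X_0+Y}$ satisfies, on $B_{3r}$ and for $0\le a\le2k+2$,
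$$|\partial^aS|\le C\omega\rho^{2-a},\qquad|\partial^aY|\le C\omega\begin{cases}r^{3-a}&\hbox{if }a\le3,\\ \rho^{3-a}&\hbox{if }a\ge3,\end{cases}$$
where $C=C(n,k,\#Z)$.
\end{lemma}
\begin{proof}
We argue by induction on $\#Z$. For $Z=\{0\}$, we take $Y=0$ and use \eqref{chart}. The term $\sqrt r$ absorbs the constants that depend on $(M,g)$.

Assume the result for $Z$, add a point $z'$, and set $\ell:=\rho(z')\le r$. Then $|S(z')|\le C\omega\ell^2$ and $|\partial S(z')|\le C\omega\ell$. There is a polynomial field $Y'$ of degree at most $2$, with $Y'(z')=0$, such that $\mathcal L_{Y'}g+S$ and its first derivatives vanish at $z'$. To find it, we first choose $\partial Y'(z')$ and then $\partial^2Y'$ by Christoffel's formula. This gives $|\partial Y'(z')|\le C\omega\ell^2$ and $|\partial^2Y'|\le C\omega\ell$. As $S$ is trace-free, $S':=S+S_{Y'}$ also vanishes at $z'$ together with its first derivatives.

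We now multiply $Y'$ by a cutoff at scale $\ell$, equal to $1$ near $z'$ and supported in $B_{\ell/2}(z')$. Then $|\partial^aY'|\le C\omega\ell^{3-a}$, and $|\partial^aS'|\le C\omega\ell^{2-a}$ on $B_{\ell/2}(z')$. On this ball the new distance function is $\rho'=|x-z'|\le\ell$. This gives the bounds for $S'$ there when $a\ge2$, and Taylor's formula gives them for $a=0,1$. Outside the ball, $S'=S$ and $\rho'\le\rho\le3\rho'$. So $Y+Y'$ has the required properties.
\end{proof}

\subsection{The identity}
Let $u=\ua$ solve \eqref{eq}. Let $X:=\chi(\cdot/r)X_0+Y$ and $D:=(A_\alpha^{(k-1)}-A_g^{(k-1)})_z$. We define
\begin{gather*}
e(u):=\rho^{2-2k}\sum_{l=0}^k\rho^{2l}|\partial^lu|^2,\qquad\N:=\int_{B_{3r}}e(u)\,dx,\\
\beta:=r^m\|u(r\cdot)\|^2_{H_k^2(B_5\setminus B_3)},\qquad\mathcal L:=\frac{\ea}{\crit p}\int(\dv_gX)|u|^p\,dv_g .
\end{gather*}

\begin{proposition}\label{prop:poho}
We have
\begin{equation}\label{poho}
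\begin{aligned}
\mathcal L={}&\int_{B_{3r}}\big(D(\partial^{k-1}u,\partial^{k-1}u)+\T_\xi(S,u)\big)\,dx\\
&-r^m\B(u(r\cdot))+O(r\N+r^2\beta).
\end{aligned}
\end{equation}
The implied constant depends only on $(M,g)$, $\#Z$ and the bounds for the coefficients. Moreover $|\T_\xi(S,u)|\le C(n,k,\#Z)\,\omega\,e(u)$ on $B_{3r}$.
\end{proposition}
\begin{proof}
The last assertion follows from Lemma \ref{lem:field}. We multiply \eqref{eq} by $T_Xu$ and use \eqref{noether} and \eqref{nonlin} to get
$$\mathcal L=\int\T_g(S_X,u)\,dx-\sum_{i=0}^{k-1}\int\big(A_\alpha^{(i)}-A_g^{(i)}\big)(\nabla^iu,\nabla^iT_Xu)\,dv_g .$$
Since $g=\xi+O(|x|^2)$ and $\rho\le3r$ on $B_{3r}$, we have $\T_g(S,u)=\T_\xi(S,u)+O(r^2e(u))$ there. By scaling, the integral of $\T_g(S_X,u)$ over $B_{4r}\setminus B_{3r}$ is $-r^m\B(u(r\cdot))+O(r^2\beta)$.

We turn to the sum. In coordinates, its integrand is
$$\tilde D(\partial^{k-1}u,\partial^{k-1}T_Xu)+\sum_{b,c\le k-1,\ b+c\le2k-3}O\big(|\partial^bu||\partial^cT_Xu|\big),$$
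where $\tilde D$ is bounded in $C^1$ and $\tilde D(0)=D$. On $B_{3r}$, Lemma \ref{lem:field} gives $|X|\le Cr$, $\partial X=\mathrm{Id}+O(r^2)$, and $|\partial^aX|\le Cr^2\rho^{1-a}$ for $a\ge2$. Hence, for $c\le k-1$,
$$\partial^cT_Xu=X(\partial^cu)+\Big(c+\frac m2\Big)\partial^cu+O\Big(r^2\sum_{l\le c}\rho^{l-c}|\partial^lu|\Big).$$
Since $|\partial^lu|\le\rho^{k-1-l}e(u)^{1/2}$, the terms with $b+c\le2k-3$ are $O(re(u))$. In the main term, we integrate by parts:
$$\int\tilde D\big(\partial^{k-1}u,X(\partial^{k-1}u)\big)\,dx=-\frac12\int\big(\partial_j(X^j\tilde D)\big)(\partial^{k-1}u,\partial^{k-1}u)\,dx .$$
On $B_{3r}$ we have $\partial_j(X^j\tilde D)=nD+O(r)$. The annulus contributes $O(r^2\beta)$ to all these terms. As $-\frac n2+k-1+\frac m2=-1$, the sum equals
$$-\int_{B_{3r}}D(\partial^{k-1}u,\partial^{k-1}u)\,dx+O(r\N+r^2\beta).$$
This proves \eqref{poho}.
\end{proof}

\begin{corollary}\label{cor:ineq}
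Assume that $|u|^{p-2}\le C(n,k)\rho^{-2k}$ on $B_{5r}$. Let $J:=\int_{B_{3r}}|\partial^{k-1}u|^2dx$, and let $\sigma_\alpha^\pm$ be the extrema of the symbol of $D$ on the unit sphere. There is $C_1=C_1(n,k,\#Z)$ such that
\begin{gather}
-C\ea\beta\le\mathcal L\le\big(\sigma_\alpha^++C_1|W|+C\sqrt r\big)J-r^m\B(u(r\cdot))+Cr^2\beta,\label{up}\\
\mathcal L\ge\big(\sigma_\alpha^--C_1|W|-C\sqrt r\big)J-C\beta .\label{down}
\end{gather}
\end{corollary}
\begin{proof}
We have $\dv_gX>0$ on $B_{3r}$, and $|u|^p\le Cr^{-2k}u^2$ on the annulus. So $\mathcal L\ge-C\ea\beta$.

Let $v:=\chi(\cdot/r)u$, so that $\int|\partial^{k-1}v|^2=J+O(r^2\beta)$. By Plancherel's theorem, the integral of $D$ in \eqref{poho} lies between $\sigma_\alpha^-J$ and $\sigma_\alpha^+J$, up to $O(r^2\beta)$. It remains to prove that
$$\N\le C(n,k,\#Z)(J+r^2\beta).$$
For the terms of $e(u)$ with $l\le k-1$, we apply Hardy's inequality to $v$ at each point of $Z$. For $l=k$, elliptic estimates give
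$$\rho(x)^{2k}\int_{B_{\rho(x)/4}(x)}|\partial^ku|^2\le C(n,k)\int_{B_{\rho(x)/2}(x)}u^2 .$$
We multiply by $\rho(x)^{2-2k}$ and sum over a Whitney covering of $B_{3r}\setminus Z$. This reduces the case $l=k$ to the case $l=0$ on $B_{5r}$.
\end{proof}

The next lemma evaluates $\B$ in dimension $n=2k+1$.

\begin{lemma}\label{lem:mass}
Let $m=1$. Assume that $P_0v=0$ in a punctured neighborhood of $z$, and that $v=\gamma\Gamma+b+o(1)$ at $0$ in the chart at $z$. Then $\|v(r\cdot)\|_{H_k^2(B_5\setminus B_3)}=O(1/r)$ and $r\B(v(r\cdot))\to\frac12\gamma b$ as $r\to0$.
\end{lemma}
\begin{proof}
On $B_{6r}\setminus B_{2r}$ we have $r^{2k}P_0(\gamma\Gamma+b)=O(r)$. By elliptic estimates, $v(r\cdot)=r^{-1}\gamma\Gamma+b+o(1)$ in $C^k(B_5\setminus B_3)$. We conclude with Lemma \ref{lem:euc}(iii).
\end{proof}

\section{Consequences of the identity: proof of Theorems \ref{th:1}, \ref{th:2} and \ref{th:bal}}\label{s:cons}
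In this section we take $Z:=(Z_\alpha\cup\{z\})\cap B_r$, and we always arrange that $Z_\alpha$ does not meet $B_{6r}\setminus B_r$. By \eqref{weak}, Corollary \ref{cor:ineq} then applies for small $r$. Since $\#Z\le C(n,k,E)$, the constant $C_1$ is at most some $C_E=C(n,k,E)$.

We record one computation. By \eqref{der} and the rearrangement inequality, $\N$ is controlled by the integrals
\begin{equation}\label{ints}
\int_{B_{3r}}\rho^{2-2k}dx\le Cr^{m+2},\qquad\int_{B_{3r}}\rho^{2-2k}B_i^2\,dx\le C\begin{cases}\mu_i^2&\hbox{if }m>2,\\ \mu_i^2|\ln\mu_i|&\hbox{if }m=2,\\ \mu_ir&\hbox{if }m=1.\end{cases}
\end{equation}

\subsection{Proof of Theorem \ref{th:1}}\label{ss:1}
We pass to a subsequence for which $x_0$ remains a blow-up point, and we use the notations \eqref{def:I}. We take $z:=x_1$ and $r:=K\sqrt\mu$. Here $K\ge1$ is fixed, and larger than twice every finite limit of $d_g(z',x_1)/\sqrt\mu$ with $z'\in Z_\alpha$. On $B_{5r}\setminus B_{3r}$ all the $B_i$ are bounded, so \eqref{der} gives
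$$\beta\le Cr^m\le C\mu^{m/2}.$$
On the other hand $J\ge\mu^2/C$, because $\tilde u_1\rightharpoonup U_1$ and $\partial^{k-1}U_1\not\equiv0$. If $m>4$, then $\beta=o(J)$. We divide \eqref{up} by $J$ and let $\alpha\to+\infty$ to get \eqref{cond+}. If $\ea=0$, then $\mathcal L=0$, and \eqref{down} gives \eqref{cond-}.\qed

\subsection{Proof of Theorem \ref{th:bal}}
We keep the same $z$ and $r$. The functions $B_i$ with $i\notin I$ tend to $0$ uniformly on $B_{R\sqrt\mu}$ for every fixed $R$.

\step{Step 1: the left-hand side.} By \eqref{strong} and \eqref{strong2}, the part of $\int_{B_{4r}}|u|^p$ lying outside the zones $\Omega_i(R)$, $i\in I$, tends to $0$ as $\alpha\to+\infty$ and then $R\to+\infty$. In the same limit, the zone $\Omega_i(R)$ contributes $c_i\int|U_i|^{\crit}=\|U_i\|^2_{D_k^2}$. Therefore
$$\mathcal L=(\Theta_I+o(1))\,\ea .$$
By \eqref{ints}, we have $\N=O(\mu^2)$ if $m>2$, and $\N=o(\mu^{m/2})$ if $m<4$. So \eqref{poho} gives $\ea=O(\mu^{1/2})$. Hence $\mu^{\ea}\to1$, and $c_i=1$ whenever $t_i>0$.

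\step{Step 2: the annulus.} For $i\in I$, let $y_i:=\lim x_i/r$, so that $|y_i|\le1$. By \eqref{strong}, the functions $u(r\cdot)$ converge in $L^1_{loc}(\rn)$, and in $C^k_{loc}$ away from the $y_i$, to a function $w$ such that
$$|w(y)-u_0(x_0)|\le C\sum_{i\in I}|y-y_i|^{-m}.$$
Using \eqref{strong2} and the zones as in Step 1, we pass to the limit in the equation and find
$$\Delta_\xi^kw=K^{-m}\sum_{i\in I}\gamma_i\delta_{y_i},\qquad\gamma_i:=t_i^{\frac m2}\int_{\rn}|U_i|^{\crit-2}U_i\,dx .$$
By Liouville's theorem, $w=u_0(x_0)+K^{-m}\sum\gamma_i\Gamma(\cdot-y_i)$. Lemma \ref{lem:euc}(iii) gives
$$r^m\B(u(r\cdot))=\Big(\frac m2\gamma_Iu_0(x_0)+o(1)\Big)\mu^{\frac m2}.$$
Together with Step 1, this proves the theorem for $m<4$.

\step{Step 3: the interior integral.} Let $m\ge4$. The integrand of \eqref{poho} is bounded by $C\rho^{2-2k}(1+\sum_{i\in I}B_i^2)$. By \eqref{ints}, the constant and the $B_i$ with $t_i=0$ contribute $o(\mu^2)$. Outside $\Omega_i(R)$, the term $B_i^2$ contributes at most $\delta_R\,\mu_i^2$, where $\delta_R\to0$ as $R\to+\infty$. So it is enough to find the limit on each zone with $t_i>0$.

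Fix such an $i$. Let $\tilde Z$ be the set of finite limits of points of $\mu_i^{-1}(Z-x_i)$. Let $Y^{(2)}$ be the Taylor polynomial of degree $2$ of $Y$ at $x_i$, and set
$$\tilde S(y):=\mu_i^{-2}S(x_i+\mu_iy),\qquad\tilde Y(y):=\mu_i^{-3}(Y-Y^{(2)})(x_i+\mu_iy).$$
By Lemma \ref{lem:field}, $\tilde S\to S_\infty$ in $C^1_{loc}(\rn)\cap C^{2k}_{loc}(\rn\setminus\tilde Z)$. Likewise $\tilde Y\to Y_\infty$ in $C^2_{loc}(\rn)$, and $Y_\infty$ satisfies the hypotheses of Lemma \ref{lem:euc}(ii). The contribution of the zone, divided by $\mu_i^2$, thus tends to
$$\int_{\rn}\big(D_0(\partial^{k-1}U_i,\partial^{k-1}U_i)+\T_\xi(S_\infty,U_i)\big)\,dy$$
as $\alpha\to+\infty$ and then $R\to+\infty$.

We now identify $S_\infty$. By \eqref{chart} and the bounds on $Y$, we have $\partial^2S=\partial^2h^W+\partial^2S_Y^\xi+O(r)$ on $B_{3r}$. Hence $S_\infty-h^W-S^\xi_{Y_\infty}$ is affine and trace-free, where now $W=\Weyl(x_0)$. After adding a quadratic polynomial to $Y_\infty$, we get $S_\infty=h^W+S^\xi_{Y_\infty}$. Parts (i) and (ii) of Lemma \ref{lem:euc} give $\int\T_\xi(S_\infty,U_i)=\Weyl\otimes U_i$. We insert the three steps into \eqref{poho}, and Theorem \ref{th:bal} follows.\qed

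\subsection{Proof of Theorem \ref{th:2}}
Here $u\to0$ locally uniformly on $M\setminus\mathcal S$. Since $|u(z_j)|\ge1$ for the points chosen in Section \ref{s:pt}, all the points of $Z_\alpha$ converge to points of $\mathcal S$. We may therefore apply Corollary \ref{cor:ineq} with $z\in\mathcal S$ and a small fixed $r$.

Let $v_\alpha:=\ua/\|\ua\|_{H^2_{k-1}}$, and let $v_0$ be its weak limit in $H_{k-1}^2$. By elliptic estimates, $v_\alpha\to v_0$ in $C^k_{loc}(M\setminus\mathcal S)$ and $P_0v_0=0$ there. So $P_0v_0$ is a combination of derivatives of Dirac masses on $\mathcal S$, and it belongs to the dual of $H^2_{k+1}$. A derivative of order $j$ of a Dirac mass lies in this dual only if $m+2j<2$. By regularity and coercivity, $P_0$ is injective on $H^2_{k-1}$. Consequently $v_0=0$ if $m\ge2$, and $v_0=\sum_{a\in\mathcal S}\gamma_aG_0(a,\cdot)$ if $m=1$.

\smallskip\noindent{\it Case 1: $v_0=0$.} The measures $|\nabla^{k-1}v_\alpha|^2dv_g$ concentrate on $\mathcal S$, and their limit has an atom at some $x_0\in\mathcal S$. We take $z=x_0$. For each fixed $r$ we have $\beta=o(J)$. We divide \eqref{up} and \eqref{down} by $J$, let $\alpha\to+\infty$, and then let $r\to0$. This gives \eqref{cond+}, and also \eqref{cond-} when $\ea=0$.

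\smallskip\noindent{\it Case 2: $m=1$ and $v_0\ne0$.} As $\mathcal M_{\mathcal S}$ is positive definite, there is $a\in\mathcal S$ with $\gamma_ab_a>0$, where $b:=\mathcal M_{\mathcal S}\gamma$. In the chart at $a$ we have $v_0=\gamma_a\Gamma+b_a+o(1)$. Assume that \eqref{cond+} fails at $a$. Then the coefficient of $J$ in \eqref{up} is negative for small $r$. Dividing by $\|\ua\|^2_{H^2_{k-1}}$ and letting $\alpha\to+\infty$, we get $r\B(v_0(r\cdot))\le Cr$. By Lemma \ref{lem:mass}, $\gamma_ab_a\le0$, which is a contradiction.

\smallskip\noindent It remains to prove the last assertion. Let $m=1$ and $\mu:=\max\mu_i$. By \eqref{strong2}, the measures $\mu^{-1/2}|u|^{p-2}u\,dv_g$ converge to some $\sum_a\gamma_a'\delta_a$. By Green's formula, $\mu^{-1/2}u\to\sum_a\gamma'_aG_0(a,\cdot)$ away from $\mathcal S$. Since $u_0\equiv0$, \eqref{ints} gives $J\le C\mu r$. We divide \eqref{up} by $\mu$ and argue as in Case 2. We get $\gamma_a'(\mathcal M_{\mathcal S}\gamma')_a\le0$ for all $a$, so $\gamma'=0$.\qed

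\section{Blow-up below the GJMS operator: proof of Theorem \ref{th:3}}\label{s:ex}
We minimize in classes of equivariant functions, in the spirit of Clapp \cite{Cl} and Clapp-Pistoia-Weth \cite{CPW}. That a symmetric bubble can feel the Weyl tensor with a definite sign was observed in \cite{PR}. Our metric is designed to make this effect exactly computable.

\step{Step 1: the metrics.} View $\sn$ as the unit sphere of $\mathbb C^2\times\rr^{n-3}$, with points $(z_1,z_2,y)$. Let $K_1$ and $K_2$ generate the rotations of $z_1$ and $z_2$, and let $\Sigma:=\{z_1=z_2=0\}$. For $\tau\in[0,1]$, we set
$$b:=\frac{\tau}{1+\sqrt{1+\tau|z_2|^2}},\qquad\hbox{so that }2b+b^2|z_2|^2=\tau,$$
and we define $g=g_\tau$ by
$$g_\tau^{-1}:=g_0^{-1}+b(K_1\otimes K_2+K_2\otimes K_1)+b^2|z_2|^2K_1\otimes K_1 .$$
Where $z_1z_2\neq0$, this amounts to replacing $K_2$ by $K_2+b|z_2|^2K_1$ in an orthogonal frame. So $g_\tau$ is a smooth torus-invariant metric with the same volume form as $g_0$, and
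$$\Delta_g=\Delta_{g_0}-2bK_1K_2-b^2|z_2|^2K_1^2 .$$
For an integer $\ell\ge1$, let $H_\ell$ be the space of $u\in H_k^2(\sn)$ such that
$$u(e^{it}z_1,e^{-it}z_2,y)=u(z_1,z_2,y)=-u(e^{i\pi/\ell}z_1,z_2,y)\hbox{ for all }t .$$
It contains $\mathrm{Re}\,(z_1z_2)^\ell$. On $H_\ell$ we have $K_1u=K_2u$, and therefore
$$\Delta_g=\Delta_{g_0}+\tau L,\qquad L:=-K_1^2 .$$
The operators $\Delta_{g_0}$ and $L$ commute. Their joint eigenvalues $(\lambda,\nu)$ on $H_\ell$ satisfy $\ell^2\le\nu\le\lambda$.

The round GJMS operator is $Q(\Delta_{g_0})$, where $Q(\lambda)=\prod_{j=1}^k(\lambda+a_j)$ and $a_j=(\frac n2+j-1)(\frac n2-j)$, see \cite{FG}. As $n\ge2k+2$, we have $a_j\ge2$. Hence
$$\tau\nu(1+\lambda+\tau\nu)^{k-1}\le Q(\lambda+\tau\nu)-Q(\lambda)\le C(n,k)\tau\nu(1+\lambda)^{k-1}.$$
We set $\E_\tau(u):=\int uQ(\Delta_{g_\tau})u$ and $\mathcal H(u):=\int u(1+\Delta_{g_\tau})^{k-1}u$. Then
\begin{equation}\label{gap}
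\tau\ell^2\mathcal H(u)\le\E_\tau(u)-\E_0(u)\le C(n,k)\tau\|K_1u\|^2_{H^2_{k-1}}\hbox{ for all }u\in H_\ell .
\end{equation}

\step{Step 2: the round minimizer.} Let $\Lambda_\ell:=\inf\{\E_0(u):u\in H_\ell,\ \|u\|_{\crit}=1\}>0$. The conformal dilations centered at a point of $\Sigma$ act on functions, and they preserve $H_\ell$, $\E_0$ and $\|\cdot\|_{\crit}$. We claim that $\Lambda_\ell$ is attained.

If a minimizing sequence tends weakly to $0$, then by \cite{Ge} it has a nonzero profile at some points $x_j$ and scales $\mu_j\to0$. If $d(x_j,\Sigma)/\mu_j$ were unbounded, the circle action would produce arbitrarily many disjoint copies of this profile, which is impossible. So we may take $x_j\in\Sigma$. After a dilation at $x_j$, we obtain a minimizing sequence in $H_\ell$ with a nonzero weak limit. By the Brezis-Lieb lemma \cite{BL}, this limit, once normalized, is a minimizer $U\in C^{2k}(\sn)$. The claim is proved.

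Fix $e\in\Sigma$, and let $U_\mu$ be the dilate of $U$ that concentrates at $e$ at scale $\mu$. Then $\mathcal H(U_\mu)\to0$ as $\mu\to0$, and $\mathcal H(U_\mu)\ge c_\ell\mu^2$ with $c_\ell>0$ independent of $\tau$. We have $K_1U_\mu=(K_1U)_\mu$, and $K_1U$ vanishes at $-e$. Therefore
$$|\nabla^lK_1U_\mu|\le C\mu^{\frac m2+1}(\mu+d(\cdot,e))^{-m-1-l}\hbox{ for }l\le k-1,$$
and so $\|K_1U_\mu\|^2_{H_{k-1}^2}\le C\mu^2$. By \eqref{gap}, there is $C_\ell\ge\ell^2$, independent of $\tau$, such that
\begin{equation}\label{test}
\E_\tau(U_\mu)\le\Lambda_\ell+C_\ell\tau\mathcal H(U_\mu)\hbox{ for small }\mu .
\end{equation}

\step{Step 3: proof of (i).} There is $C_P$ such that $|\int uPu-\E_\tau(u)|\le C_P\mathcal H(u)$. We choose $\ell$ with $\tau\ell^2>C_P$. By \eqref{gap},
\begin{equation}\label{strict}
\int uPu>\Lambda_\ell\|u\|_{\crit}^2\hbox{ for all }u\in H_\ell\setminus\{0\}.
\end{equation}
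For $p<\crit$, the infimum $\Lambda_{\ell,p}$ of $\int uPu/\|u\|_p^2$ on $H_\ell$ is attained. By symmetric criticality, we get solutions $\ua\in H_\ell$ of \eqref{eq} with $\int|\ua|^p=\Lambda_{\ell,p}^{p/(p-2)}$. Testing with $U_\mu$ and using \eqref{test}, we find $\limsup_{p\to\crit}\Lambda_{\ell,p}\le\Lambda_\ell$. So $(\ua)_\alpha$ is bounded in $H_k^2$.

Any weak limit $u_0\in H_\ell$ satisfies $\int u_0Pu_0=\|u_0\|_{\crit}^{\crit}$, and Fatou's lemma gives $\|u_0\|_{\crit}^{\crit-2}\le\Lambda_\ell$. By \eqref{strict}, $u_0=0$. On the other hand, coercivity and Sobolev's inequality bound $\int|\ua|^p$ from below. Hence $(\ua)_\alpha$ is unbounded in $L^\infty$.

\step{Step 4: proof of (ii).} Let $\kappa_1:=\tau\ell^2/2$ and $\kappa_2:=2C_\ell\tau$. For $\kappa\in[\kappa_1,\kappa_2]$, we consider
$$P^\kappa:=Q(\Delta_{g_\tau})-\kappa(1+\Delta_{g_\tau})^{k-1}.$$
The Weyl tensor of $g_\tau$ and the symbol of order $2k-2$ of $Q(\Delta_{g_\tau})-P^k_{g_\tau}$ are smooth in $\tau$ and vanish at $\tau=0$. So, for $P^\kappa$, we have $\sigma^+\le(C-\ell^2/2)\tau$ and $|\mathrm{Weyl}_{g_\tau}|\le C\tau$, with $C$ independent of $\ell$. We fix $\ell$ so large that $\sigma^+<-A|\mathrm{Weyl}_{g_\tau}|$. We then take $\tau>0$ so small that $\kappa_2\le1$. As $a_j\ge2$, we get $P^\kappa\ge(1+\Delta_{g_\tau})^k$, which is uniform coercivity.

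For small $s>0$, let $\Psi\in C^1([0,\infty))$ satisfy $\Psi(0)=0$, $\kappa_1\le\Psi'\le\kappa_2$, $\Psi'=\kappa_2$ on $[0,s]$ and $\Psi'=\kappa_1$ on $[2s,\infty)$. We minimize
$$\mathcal F(u):=\E_\tau(u)-\Psi(\mathcal H(u))\hbox{ on }\{u\in H_\ell:\ \|u\|_{\crit}=1\}.$$
By \eqref{test}, $\inf\mathcal F<\Lambda_\ell$. By \eqref{gap}, we have the two lower bounds
$$\mathcal F\ge\Lambda_\ell+\kappa_1\mathcal H-2\kappa_2s,\qquad\mathcal F\ge\Lambda_\ell-\kappa_2\mathcal H .$$
So a minimizing sequence $(u_j)_j$ satisfies $0<\liminf\mathcal H(u_j)\le\limsup\mathcal H(u_j)\le Cs$, and $\E_\tau(u_j)=\Lambda_\ell+O(s)$. By Ekeland's principle, we may assume that
$$P^{\Psi'(\mathcal H(u_j))}u_j-\lambda_j|u_j|^{\crit-2}u_j\to0\hbox{ in the dual of }H_\ell .$$
Testing with $u_j$ gives $\lambda_j=\Lambda_\ell+O(s)$. As $\mathcal H$ is weakly continuous on $H_k^2$, the weak limit $u_s$ of $(u_j)_j$ is nonzero. By symmetric criticality,
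$$P^{\kappa(s)}u_s=\lambda(s)|u_s|^{\crit-2}u_s\hbox{ in }\sn,$$
where $\kappa(s)\in[\kappa_1,\kappa_2]$, $\lambda(s)=\Lambda_\ell+O(s)$, $\|u_s\|_{\crit}\le1$ and $\mathcal H(u_s)\le Cs$.

Choose $s_\alpha\to0$ such that $\kappa(s_\alpha)$ converges, and set $P_\alpha:=P^{\kappa(s_\alpha)}$. The functions $\ua:=\lambda(s_\alpha)^{1/(\crit-2)}u_{s_\alpha}$ solve \eqref{eq} with $\ea=0$. They are bounded in $L^{\crit}$ and tend to $0$ in $L^2$. By uniform coercivity, their $L^{\crit}$ norms are bounded from below. So they blow up, and Theorem \ref{th:3} is proved.\qed

\section{Nonnegative solutions: proof of Theorem \ref{th:4}}\label{s:pos}
We follow Schoen's strategy of simple blow-up points, in integral form as in \cite{LX}. Assume by contradiction that $x_0$ is a blow-up point in case (a), or that $\max_M\ua\to+\infty$ in cases (b) and (c). Integrating \eqref{eq} gives $\int u^{p-1}=\int A^{(0)}_\alpha u$. By H\"older's inequality, $\int_Mu^{p-1}\,dv_g\le C$.

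\step{Step 1: the first bubble.} In cases (b) and (c), let $z$ be a maximum point of $u$. In case (a), choose $\delta>0$ such that $\bar\sigma<0$ on $\overline B_\delta(x_0)$, and let $z$ maximize $(\delta-d_g(\cdot,x_0))^nu$ on this ball. In all cases $h:=u(z)\to+\infty$. We set $z_0:=\lim z$ and $\mu:=h^{-(p-2)/2k}$, so that $h\ge\mu^{-m/2}$. We define
$$\bar r:=\sqrt\mu\hbox{ in case (a)},\qquad\bar r:=|\ln\mu|^{-1/4}\hbox{ in case (b)},$$
and we let $\bar r$ be a small constant in case (c). In case (a), we have $\delta-d_g(z,x_0)\ge h^{-1/n}$, and $\bar r=o(h^{-1/n})$ because $(p-2)/4k\to1/m$. So in all cases $u\le(1+o(1))h$ on $B_{20\bar r}(z)$.

In the chart at $z$, let $v(y):=h^{-1}u(\mu y)$. Let $d:=d_g(z,\cdot)$, and let $\nu$ be the measure $h^{-1}\mu^{-m}u^{p-1}dv_g$. Then
\begin{equation}\label{rep}
u(x)=h\mu^m\int_MG_\alpha(x,\cdot)\,d\nu,\qquad\nu(M)\le C\mu^{-m/2}.
\end{equation}
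By \eqref{green}, $G_\alpha\ge c\,d_g^{-m}-C_2$ for some $c>0$. In cases (b) and (c) we can take $C_2=0$, since $G_\alpha\to G_0>0$ locally uniformly off the diagonal.

By elliptic estimates, $v\to U$ in $C^{2k-1}_{loc}$, where $\Delta_\xi^kU=U^{\crit-1}$ and $0\le U\le U(0)=1$. By \eqref{rep}, $U\ge\Gamma*U^{\crit-1}>0$. So $U$ is the radial standard bubble \cite{WX}, and $U=\Gamma*U^{\crit-1}$. We set $\lambda:=\int U^{\crit-1}$. Comparing \eqref{rep} at $x=z$ with $1=(\Gamma*U^{\crit-1})(0)$, and using the lower bound on $G_\alpha$, we get
\begin{equation}\label{tail}
\lim_{R\to+\infty}\limsup_{\alpha\to+\infty}\mu^m\int_{\{d>R\mu\}}d^{-m}\,d\nu=0 .
\end{equation}

\step{Step 2: the range of the bubble.} Let $\Xi(t):=\int_M(1+d/t)^{-m}d\nu$, which is continuous and increasing. Fix a small $\varsigma>0$, and let $r$ be the largest number in $(0,\bar r]$ with $\Xi(r)\le\lambda+\varsigma$. By \eqref{tail}, $\lim\Xi(R\mu)<\lambda$ for each fixed $R$. Hence $s:=r/\mu\to+\infty$. We claim that
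\begin{equation}\label{simple}
v(y)\le C(1+|y|)^{-m}\hbox{ on }B_{8s}.
\end{equation}
Fix $R\ge1$ with $\int_{B_R}U^{\crit-1}>\lambda-\varsigma$, and let $\mathcal A:=B_{16s}\setminus B_R$. The definition of $r$ gives $\int_{\mathcal A}v^{p-1}\le C\varsigma$. Also $v\le2$ on $\mathcal A$, and $m(p-1)\to n+2k$. We split the following integral according to whether $|y-y'|$ is small or not, and use H\"older's inequality on the second part. This shows that
$$\varkappa:=\sup_y\int_{\mathcal A}|y-y'|^{-m}v^{p-2}(y')\,dy'$$
is as small as we wish when $\varsigma$ is small.

Let $\ell(y):=\min\{1+|y|,16s-|y|\}$ and $K:=\max_{B_{16s}}\ell^mv$. For $|y|\le3R$ we have $\ell^mv\le C_R$. For $|y|>3R$, the ball $B_{\ell(y)/2}(y)$ lies in $\mathcal A$, and $\ell\ge\ell(y)/2$ on it. We split \eqref{rep} into this ball and its complement, and we get
$$v(y)\le C\ell(y)^{-m}\big(\Xi(r)+\varkappa K\big).$$
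So $K\le C_R+C\varkappa K$, and \eqref{simple} follows for $\varsigma$ small. Elliptic estimates then give $|\partial^lv|\le C(1+|y|)^{-m-l}$ on $B_{7s}$ for $l\le2k-1$.

\step{Step 3: the neck.} For $t\le r$ with $t/\mu\to+\infty$, let
$$w_t(y):=(t/\mu)^mv(ty/\mu)=t^m\int_MG_\alpha(ty,\cdot)\,d\nu .$$
By \eqref{simple}, $\nu(B_{8r})\to\lambda$. If $t\to0$, then by \eqref{green} and \eqref{simple} the integral over $B_{8r}$ tends to $\lambda\Gamma(y)$. The integral over $M\setminus B_{8r}$ is $O((t/r)^m)$, and it solves the rescaled homogeneous equation. So, in $C^k_{loc}(B_6\setminus\{0\})$,
\begin{equation}\label{neck}
w_t\to\lambda\Gamma\hbox{ if }t=o(r),\qquad w_r\to\lambda\Gamma+H\hbox{ if }r\to0,
\end{equation}
where $\Delta_\xi^kH=0$ in $B_6$.

Assume that $r=o(\bar r)$. Then $\Xi(r)=\lambda+\varsigma$, so $r^m\int_{M\setminus B_{8r}}d^{-m}d\nu\ge\varsigma+o(1)$. Moreover $C_2r^m\nu(M)\to0$, by \eqref{rep} in case (a) and trivially in the other cases. Hence $H(0)\ge c\varsigma$, and Lemma \ref{lem:euc}(iii) gives
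\begin{equation}\label{sign}
\lim\B(w_r)=\frac m2\lambda H(0)>0\quad\hbox{if }r=o(\bar r).
\end{equation}

\step{Step 4: the Pohozaev identity.} We apply Proposition \ref{prop:poho} with $Z=\{0\}$ and $Y=0$. As in Corollary \ref{cor:ineq}, $\mathcal L\ge-C\ea\beta$. Let $\Upsilon:=1$, $\ln s$ or $s$, according to whether $m>2$, $m=2$ or $m=1$. After division by $h^2\mu^m$, we get
\begin{equation}\label{final}
s^{-m}\B(w_r)\le\mu^2\mathcal J+Cr\mu^2\Upsilon+C(r^2+\ea)s^{-m},
\end{equation}
where
$$\mathcal J:=\int_{B_{3s}}\big(D(\partial^{k-1}v,\partial^{k-1}v)+\T_\xi(\mu^{-2}S(\mu\cdot),v)\big)\,dy=O(\Upsilon).$$
We claim that for $m\ge2$ the ratio $\mathcal J/\Upsilon$ tends to a positive multiple of $\bar\sigma(z_0)$. Below, $D$ and $W$ denote the limits of these tensors at $z_0$. For a radial $\varphi\in C_c^\infty(\rn)$, Plancherel's theorem and Lemma \ref{lem:euc}(i) give
\begin{equation}\label{radial}
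\int\big(D(\partial^{k-1}\varphi,\partial^{k-1}\varphi)+\T_\xi(h^W,\varphi)\big)\,dy=\bar\sigma(z_0)\int|\partial^{k-1}\varphi|^2dy .
\end{equation}
For $m>2$, this extends to $\varphi=U$, and the claim follows by dominated convergence.

For $m=2$, the function $\psi:=D(\partial^{k-1}\Gamma,\partial^{k-1}\Gamma)+\T_\xi(h^W,\Gamma)$ is homogeneous of degree $-n$. Each dyadic annulus contributes $O(1)$ to $\mathcal J$. By \eqref{neck}, those whose radius is far from both $1$ and $s$ contribute $\lambda^2\int_{B_2\setminus B_1}\psi+o(1)$. So $\mathcal J/\ln s\to\lambda^2\int_{\mathbb S^{n-1}}\psi$. We apply \eqref{radial} to a radial truncation of $\Gamma$ to $B_R\setminus B_1$, divide by $\ln R$, and let $R\to+\infty$. This gives $\int_{\mathbb S^{n-1}}\psi=\bar\sigma(z_0)\int_{\mathbb S^{n-1}}|\partial^{k-1}\Gamma|^2$, and the claim is proved.

\step{Step 5: the contradiction.} In cases (a) and (b), we have $r\to0$ and $\bar\sigma(z_0)<0$. So \eqref{final} reads
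$$s^{-m}\big(\B(w_r)+o(1)\big)\le-c\mu^2\Upsilon$$
for some $c>0$. If $r=o(\bar r)$, this contradicts \eqref{sign}. If $r\ge\bar r/C$, the choice of $\bar r$ gives $s^{-m}=o(\mu^2\Upsilon)$. As $\B(w_r)$ is bounded, this is again a contradiction.

In case (c), we have $\mu^2\Upsilon=r^2s^{-1}$, so \eqref{final} gives $\B(w_r)\le C(r^2+\ea)$. By \eqref{sign}, $r$ does not tend to $0$. Then \eqref{rep} and \eqref{simple} show that, in a punctured neighborhood of $z_0$,
$$\frac u{h\mu}\to v_0:=\lambda G_0(z_0,\cdot)+H,$$
where $H\ge0$ is continuous and $P_0H=0$ near $z_0$. Inequality \eqref{final} remains valid when $r$ is replaced by a smaller fixed radius $t$. In the limit it gives $t\B(v_0(t\cdot))\le Ct$. By Lemma \ref{lem:mass}, $\lambda\mathfrak m(z_0)+H(z_0)\le0$, which contradicts $\mathfrak m>0$.

This proves (a), and it shows that $(\ua)_\alpha$ is uniformly bounded in cases (b) and (c). Precompactness in $C^{2k}(M)$ then follows from elliptic estimates.\qed

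\end{document}
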